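\documentclass[a4paper,fleqn,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\theoremstyle{plain}\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{\textbf{Roots of the special polynomials of the $K_2$ hierarchy}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kudryashov's differential-difference hierarchies for the special polynomials of the $K_2$ hierarchy are solved by Wronskians. For every member of the hierarchy the convex hull of the rescaled roots is proved to converge to a regular polygon. The radius of this polygon and the asymptotics of the rational solutions outside it are found explicitly. For the first member the multiplicities of all roots are determined.
\end{abstract}

\section{Introduction}

We study the polynomials that describe the rational solutions of the $K_2$ hierarchy
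\begin{equation}\label{K}
K_N[w]\equiv(D+w)\,H_N\left[w_z-\tfrac12w^2\right]=z\,w+\beta,\qquad D=\frac{d}{dz},\quad N\ge1 .
\end{equation}
Here $H_0=1$, $H_1[v]=v_{zz}+4v^2$ and $H_{N+2}=J\,\Omega\,H_N$, with zero constants of integration and
\begin{equation*}\begin{gathered}
\Omega=D^3+2vD+v_z,\\
J=D^3+3(vD+Dv)+2(D^2vD^{-1}+D^{-1}vD^2)+8(v^2D^{-1}+D^{-1}v^2).
\end{gathered}\end{equation*}
There are also differential polynomials $G_N$, beginning with $G_1[u]=u_{zz}+u^2/4$, such that \cite{Ku}
\begin{equation}\label{KG}
K_N[w]=-\tfrac12(D-2w)\,G_N\left[-2w_z-2w^2\right].
\end{equation}
The order of \eqref{K} is $\kappa-1$, where $\kappa=3N+2$ for odd $N$ and $\kappa=3N+1$ for even $N$. Thus $\kappa=5,7,11,13,\dots$

Extending the case $N=1$ of \cite{KD}, Kudryashov \cite{Ku} expressed the rational solutions through two sequences of monic polynomials,
\begin{equation}\label{wQR}
w(z;\beta_n^{(1)})=(-1)^nD\ln\frac{Q_{n-1}}{Q_n},\qquad
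w(z;\beta_n^{(2)})=(-1)^{n-1}D\ln\frac{R_{n-1}}{R_n},
\end{equation}
where $\beta_n^{(1)}=-1,3,-4,6,\dots$ and $\beta_n^{(2)}=2,-3,5,-6,\dots$ His main result is the pair of recurrences
\begin{equation}\label{rec1}
P_{n+1}P_{n-1}=P_n^2\left(H_N\left[\tfrac32D^2\ln P_n\right]-z\right)^2,\qquad P_n=Q_{2m+1},\ R_{2m},
\end{equation}
\begin{equation}\label{rec2}
P_{n+1}P_{n-1}=-P_n^2\left(G_N\left[6D^2\ln P_n\right]-z\right),\qquad P_n=Q_{2m},\ R_{2m+1},
\end{equation}
with $Q_0=R_0=1$, $Q_1=z$, $R_1=z^2$. He used them to plot the roots for $n=11$ and $N=1,2,3$, and observed approximately regular polygons with $5$, $7$ and $11$ vertices. We know of no theorem explaining this observation.

More is known for the second Painlev\'e equation. The limiting region for the roots of the Yablonskii--Vorob'ev polynomials was found by Buckingham and Miller \cite{BM} and by Bertola and Bothner \cite{BB}. The work closest to ours is that of Balogh, Bertola and Bothner \cite{BBB} on the $P_2$ hierarchy. They confine the rescaled roots to a compact set bounded by branches of an explicit locus and give a formula for the expected vertices. They point out that they cannot decide which branches occur, nor in general whether the expected vertices lie on the boundary.

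The roots of the Yablonskii--Vorob'ev polynomials are simple \cite{FOU}. For higher members the question of multiplicities goes back to Clarkson and Mansfield \cite{CM}. Wu and Zhang \cite{WZ} recently proved simplicity for some ranges of Wronskians whose indices form one arithmetic progression. The Wronskians below involve two progressions.

Our main result is the following. Let
\begin{equation}\label{ac}
a=(-1)^{(\kappa-1)/2}\binom{\kappa/3-1}{[\kappa/6]},\qquad c=(-1)^{N+1}(-3)^{(\kappa-1)/2},
\end{equation}
where $[x]$ is the integer part. \emph{For every $N$, divide the roots of $Q_n$ or $R_n$ by}
\begin{equation}\label{main}
\kappa\,a^{1/\kappa}\left(\frac{3n}{2(\kappa-1)}\right)^{(\kappa-1)/\kappa}.
\end{equation}
\emph{Then their convex hull converges, as $n\to\infty$, to the regular polygon whose vertices are the $\kappa$-th roots of unity.} We also prove that for $N=1$ and every $n$ the nonzero roots of $Q_{2m+1}$ and $R_{2m}$ are simple, and those of $Q_{2m}$ and $R_{2m+1}$ are exactly double.

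Section 2 collects properties of the hierarchy. In section 3 the recurrences are solved in closed form. Section 4 contains the proof of the main result, apart from an inequality proved in the appendix. Multiplicities for the first member are found in section 5.

\section{Lax operator and linearization of hierarchy \eqref{K}}

If $w$ and $D$ have weight one, then $K_N$ is homogeneous of weight $\kappa$, and its term of highest order is $D^{\kappa-1}w$. Put $v=w_z-w^2/2$ and
\begin{equation*}
L=(D-w)D(D+w)=\Omega,\qquad M=(L^{\kappa/3})_+ .
\end{equation*}
We use the standard fact that the recursion operator generates the Lax flows of the Kaup--Kupershmidt hierarchy (see \cite{FG,FO,SW}). That is, for some constant $\gamma$,
\begin{equation}\label{Lax}
[M,L]=2FD+F_z,\qquad F=\gamma\,\Omega H_N[v]=\gamma\,(D-w)DK_N[w].
\end{equation}

\begin{theorem}\label{T:lin}
We have $\gamma=-1/c$, and $K_N[w]=aw^\kappa$ for constant $w$. The linearization of $K_N$ at a constant $w$ is $w^{\kappa-1}\sigma(D/w)$, where $\sigma$ is the even monic polynomial of degree $\kappa-1$ given by
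\begin{equation}\label{sigma}
\Lambda\,\sigma(\Lambda)=(-1)^{(\kappa-1)/2}\sum_{j=0}^{[\kappa/6]}\binom{\kappa/3}{j}\,2\sin(\kappa-6j)\phi,\qquad\Lambda=2\sin\phi .
\end{equation}
Moreover, if $\varphi_z=-w\varphi$, then $M\varphi=c^{-1}K_N[w]\,\varphi$.
\end{theorem}

\begin{proof}
Let $\sigma(D)$ be the linearization at $w=1$. There $L=D^3-D$ and $M=m(D)$, where $m(\mu)$ is the polynomial part of $(\mu^3-\mu)^{\kappa/3}$. For $\mu=(u+u^{-1})/\sqrt3$ we have $\mu^3-\mu=3^{-3/2}(u^3+u^{-3})$, so
\begin{equation*}
m(\mu)=3^{-\kappa/2}\sum_{j=0}^{[\kappa/6]}\binom{\kappa/3}{j}\left(u^{\kappa-6j}+u^{6j-\kappa}\right).
\end{equation*}
Linearizing \eqref{Lax} in the direction $\delta w=e^{\Lambda z}$ gives
\begin{equation*}
\gamma\Lambda\sigma(\Lambda)\,\delta L=[m(D),\delta L]+[\delta M,D^3-D].
\end{equation*}
Take $\mu_{1,2}=\frac2{\sqrt3}\cos(\phi\mp\frac{2\pi}3)$. Then $\mu_1-\mu_2=\Lambda$ and $\mu_1^3-\mu_1=\mu_2^3-\mu_2$. Hence the last commutator annihilates $e^{\mu_2z}$, and
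\begin{equation*}
\gamma\Lambda\sigma(\Lambda)=m(\mu_1)-m(\mu_2)=(-1)^N3^{(1-\kappa)/2}\sum_{j=0}^{[\kappa/6]}\binom{\kappa/3}{j}\,2\sin(\kappa-6j)\phi .
\end{equation*}
Since $\sigma$ is monic, this gives $\gamma$ and \eqref{sigma}.

Put $\alpha=\kappa/3$. The operator $\cos3\phi\,\partial_\phi+\kappa\sin3\phi$ takes $\sin(\kappa-6j)\phi$ to
\begin{equation*}
3(\alpha-j)\cos(\kappa-6j-3)\phi-3j\cos(\kappa-6j+3)\phi .
\end{equation*}
The sum in \eqref{sigma} therefore telescopes. As $\kappa-6[\kappa/6]$ is $1$ or $5$, the result is
\begin{equation}\label{tel}
(\cos3\phi\,\partial_\phi+\kappa\sin3\phi)\,(\Lambda\sigma)=2\kappa a\cos2\phi .
\end{equation}
At $\phi=0$ this gives $\sigma(0)=\kappa a$, and so $K_N[w]=aw^\kappa$ for constant $w$.

Finally, let $\varphi_z=-w\varphi$. Then $L\varphi=0$ and $M\varphi=f\varphi$, where $f$ is a differential polynomial in $w$ of weight $\kappa$. Applying \eqref{Lax} to $\varphi$ gives
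\begin{equation*}
(D-2w)(D-w)D\,(f+\gamma K_N)=0
\end{equation*}
identically in $w$. Looking at the highest derivative of $w$, we get $f=-\gamma K_N$.
\end{proof}

We shall also use the polynomial
\begin{equation}\label{E}
E(\Lambda)=\frac{\sigma(\Lambda)-a}{(\kappa-1)\,a},\qquad E(0)=1 .
\end{equation}

\section{Solution of the differential-difference hierarchies}

This section adapts to \eqref{K} the Schur function constructions of \cite{KO,NY,BBB}. Polynomial tau functions of the underlying evolution equations are described in \cite{KL,LY}. Define
\begin{equation*}
\sum_{j\ge0}h_jk^j=\exp(zk+tk^\kappa),\qquad
\Theta_{p,q}=\operatorname{Wr}(h_1,h_4,\dots,h_{3p-2},\,h_2,h_5,\dots,h_{3q-1}),
\end{equation*}
where the Wronskian is taken with respect to $z$.

For a triple $e=(e_1,e_2,e_3)$ of integers $e_i\ge-3$, distinct modulo $3$, let $B(e)$ be the set of nonnegative numbers of the form $e_i-3j$, $j\ge0$. Let $\tau(e)$ be the monic multiple of $\operatorname{Wr}(h_j:j\in B(e))$. Up to a constant it is the Schur function of a $3$-core, that is, of a Young diagram with no hook length divisible by $3$ \cite{Mac}.

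Adding the same integer to all $e_i$ does not change the diagram, and we use this to define $\tau(e)$ without the restriction $e_i\ge-3$. Replacing $e$ by $-e$ transposes the diagram. Since only odd powers of $k$ occur in the exponent, $\tau(-e)=\tau(e)$. Summing three arithmetic progressions gives
\begin{equation}\label{deg}
\deg\tau(e)=\sum_{j\in B(e)}j-\binom{|B(e)|}{2}=\frac1{18}\sum_{i<j}(e_i-e_j)^2-\frac13 .
\end{equation}
For an integer $\beta\not\equiv1\pmod3$ put
\begin{equation*}
U_\beta=\tau(\beta-1,0,1-\beta)=U_{2-\beta},\qquad V_\beta=\tau(\beta+2,0,1-\beta)=V_{-1-\beta}.
\end{equation*}
Their degrees are $\beta(\beta-2)/3$ and $\beta(\beta+1)/3$.

\begin{theorem}\label{T:det}
Let $t=c/\kappa$. Then $w=D\ln(U_\beta/V_\beta)$ solves \eqref{K}, and
\begin{equation}\label{UV}
D^2\ln U_\beta=\tfrac23w_z-\tfrac13w^2,\qquad D^2\ln V_\beta=-\tfrac13w_z-\tfrac13w^2 .
\end{equation}
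The sequences defined by \eqref{rec1} and \eqref{rec2} are
\begin{equation}\label{ident}
Q_{2m-1}=U_{3m},\quad Q_{2m}=V_{3m},\quad R_{2m}=U_{3m+2},\quad R_{2m+1}=V_{3m+2}.
\end{equation}
Thus for $n\ge1$ the polynomials $Q_n$ and $R_n$ are the monic multiples of $\Theta_{n,[(n-1)/2]}$ and $\Theta_{[n/2],n}$.
\end{theorem}

\begin{proof}
First keep $t$ variable. Start from $(\beta-1,0,1-\beta)$, shifted by a large integer, and increase its first, second and third entries by $3$ in turn. We obtain sets $B_0\subset B_1\subset B_2\subset B_3$, each one element larger than the last. Their monic Wronskians $\tau_0,\dots,\tau_3$ are $U_\beta,V_\beta,V_\beta,U_\beta$.

Let $A_i$ be the monic differential operator whose kernel is spanned by $h_j$, $j\in B_i$. Then $A_{i+1}=\left(D-(\ln(\tau_{i+1}/\tau_i))_z\right)A_i$. Also $A_3=A_0D^3$, because $Dh_j=h_{j-1}$. Hence
\begin{equation*}
A_0D^3=LA_0 .
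\end{equation*}
The second coefficient of $A_0$ is $-D\ln U_\beta$, so comparison of the third coefficients gives $2v=3D^2\ln U_\beta$. This and the definition of $w$ prove \eqref{UV}.

Since $\partial_th_j=D^\kappa h_j$, the operator $\partial_tA_0+A_0D^\kappa$ annihilates the kernel of $A_0$. It is therefore divisible on the right by $A_0$, with quotient $(A_0D^\kappa A_0^{-1})_+=M$. The function $\varphi=V_\beta/U_\beta$ is a constant multiple of some $A_0h_j$, so $\varphi_t=M\varphi$. Theorem \ref{T:lin} gives $w_t=-DK_N/c$.

By homogeneity $(zw)_z+\kappa tw_t=0$. Thus $K_N-zw$ is constant when $\kappa t=c$. Its value at infinity is $\deg V_\beta-\deg U_\beta=\beta$, which proves \eqref{K}.

Let $\tilde w$ and $\hat w$ be the solutions with parameters $2-\beta$ and $-1-\beta$. By \eqref{UV},
\begin{equation}\label{Back}
w_z-\tfrac12w^2=\tilde w_z-\tfrac12\tilde w^2,\qquad w_z+w^2=\hat w_z+\hat w^2 .
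\end{equation}
Integrating these relations, and fixing the constants at infinity, we find
\begin{equation*}
(w-\tilde w)^2=\frac{(2\beta-2)^2\,U_\beta^2}{V_\beta V_{2-\beta}},\qquad
w-\hat w=-\frac{(2\beta+1)\,V_\beta^2}{U_\beta U_{-1-\beta}} .
\end{equation*}
On the other hand, subtracting the equations for $w$, $\tilde w$ and $\hat w$, and using \eqref{KG}, gives
\begin{equation*}
(w-\tilde w)(H_N-z)=2\beta-2,\qquad(w-\hat w)(G_N-z)=2\beta+1 .
\end{equation*}
Hence the sequences \eqref{ident} satisfy \eqref{rec1} and \eqref{rec2}. They also have the required initial values. The last statement follows because $\Theta_{p,q}$ is a multiple of $\tau(3p-2,3q-1,-3)$.
\end{proof}

The behaviour at the origin now follows from \cite[section 7]{BDS}. If $Y$ is the diagram of one of our polynomials and $\bar Y$ is its $\kappa$-core, then the polynomial equals
\begin{equation}\label{origin}
z^{|\bar Y|}\sum_{j=0}^{d}C_j\,c^j\,z^{\kappa(d-j)},\qquad C_j\in\mathbb Z,\quad C_0=1 .
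\end{equation}
Here $|C_d|$ is the product of the hook lengths of $Y$ not divisible by $\kappa$, divided by the product of the hook lengths of $\bar Y$. In particular $3\nmid C_d$.

\section{Roots of large degree polynomials for all members of hierarchy \eqref{K}}

Fix $N$. Let $P_n$ be either sequence $Q_n$ or $R_n$, with parameters $\beta_n$ and solutions $w_n$ as in \eqref{wQR}. Put
\begin{equation*}
b_n=|\beta_n|=\tfrac32n+O(1),\qquad z_n=\kappa\,a^{1/\kappa}\left(\frac{b_n}{\kappa-1}\right)^{(\kappa-1)/\kappa},
\end{equation*}
with the real root of $a$. Note that $b_{n-1}<b_n=b_{n-2}+3$. Let $\Pi$ be the convex hull of the $\kappa$-th roots of unity. Its outward unit normals are the numbers $\nu$ with $\nu^\kappa=-1$.

\begin{theorem}\label{T:y}
For $\zeta\notin\Pi$ the equation
\begin{equation}\label{y}
y^\kappa-\kappa\,\zeta\,y+\kappa-1=0
\end{equation}
has exactly one root $y(\zeta)$ with $|y|<1$, and this root is simple. If $\rho>1$ and $\zeta$ lies on the side of $\rho\Pi$ with normal $\nu$, then
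\begin{equation}\label{ybound}
|\arg(\nu y)|\le\frac\pi\kappa,\qquad|y|\,\re\frac\zeta\nu\ge\frac{\kappa-2}\kappa .
\end{equation}
\end{theorem}

\begin{proof}
Writing $\nu y=|y|e^{-i\theta}$, we obtain from \eqref{y}
\begin{equation}\label{supp}
\kappa\,|y|\,\re(\zeta/\nu)=(\kappa-1)\cos\theta-|y|^\kappa\cos(\kappa-1)\theta .
\end{equation}
For $|y|=1$, a critical value of the right side is either $(\kappa-2)\cos\theta$, or $\kappa\cos\theta$ with $\theta$ an odd multiple of $\pi/\kappa$. All these values are at most $\kappa\cos(\pi/\kappa)$, so $\zeta\in\Pi$. The number of roots in the unit disc is therefore constant outside $\Pi$, and it is one for large $\zeta$.

If $y^\kappa>0$, then $\zeta^\kappa>0$ by \eqref{y}. So $y^\kappa$ is never positive in the part of the sector $|\arg(\zeta/\nu)|<\pi/\kappa$ outside $\Pi$. Since $\zeta y\to(\kappa-1)/\kappa$ at infinity, the first inequality follows by continuity.

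For $|\theta|\le\pi/\kappa$ the right side of \eqref{supp} is at least $\kappa-2$ when $|y|=0$. The same holds when $|y|=1$, since it then increases with $|\theta|$. It is linear in $|y|^\kappa$, which gives the second inequality.
\end{proof}

\begin{theorem}\label{T:main}
For every $\rho>1$, uniformly for $\zeta$ outside $\rho\Pi$,
\begin{equation}\label{asym}
w_n(z_n\zeta)=-\frac{\kappa\,\beta_n}{(\kappa-1)\,z_n}\;y(\zeta)\left(1+O(n^{-1})\right),\qquad n\to\infty .
\end{equation}
The convex hull of the roots of $P_n(z_n\zeta)$ converges to $\Pi$ in the Hausdorff metric. In particular, the largest modulus of a root of $P_n(z)$ is asymptotic to $|z_n|$.
\end{theorem}

The proof uses a rescaling argument in the spirit of Gidas and Spruck \cite{GS}. As in Zerner's continuation theorem \cite{Ze}, the only possible obstruction is an exponential that decays normally to the boundary. The relations \eqref{Back} will show that such an exponential would have been too large at smaller values of $n$.

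\begin{proof}
Put $f_n=-\operatorname{sign}(\beta_n)\,w_n$. By \eqref{Back},
\begin{equation}\label{chain}
(f_n+f_{n-1})_z+\tfrac12q_n\,(f_n^2-f_{n-1}^2)=0,
\end{equation}
where $q_n$ takes the values $1$ and $2$ alternately. Put also
\begin{equation*}
g_n(z)=\frac{\kappa\,b_n}{(\kappa-1)z_n}\,y(z/z_n),\qquad\delta_n(\zeta)=\frac{f_n(z_n\zeta)}{g_n(z_n\zeta)}-1 .
\end{equation*}
Then
\begin{equation}\label{g}
a\,g_n^\kappa=z\,g_n-b_n=\frac{b_n\,y^\kappa}{\kappa-1}.
\end{equation}
The function $\delta_n$ is meromorphic outside $\Pi$ and vanishes at infinity.

\emph{Step 1: choice of a bad point.} Fix $\rho_*>1$. Let $\rho_n$ be the least $\rho\ge\rho_*$ such that $|\delta_n|\le b_n^{-1/2}$ outside $\rho\Pi$. We claim that $\rho_n\to\rho_*$.

Suppose not. For each $\varepsilon>0$ the sequence $b_n^\varepsilon(\rho_n-\rho_*)$ is unbounded, so infinitely often it exceeds all its earlier terms. At such an index $\rho_{n-j}\le(b_n/b_{n-j})^\varepsilon\rho_n$. Letting $\varepsilon\to0$, we obtain a sequence of indices $n\to\infty$ with
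\begin{equation}\label{record}
\rho_n>\rho_*,\qquad\rho_{n-j}\le\rho_n\left(1+o(b_n^{-1})\right)\quad\text{for each fixed }j\ge0 .
\end{equation}
Until the end of Step 4 we work along this sequence and pass to subsequences freely.

By minimality of $\rho_n$ there is a point $\zeta_n$ on the boundary of $\rho_n\Pi$ with $|\delta_n(\zeta_n)|=b_n^{-1/2}$. We may assume that it always lies on the side with the same normal $\nu$. Define
\begin{equation*}
x_n=z_n\zeta_n,\quad\eta_n=\operatorname{sign}(a)\,|x_n|^{-1/(\kappa-1)},\quad Z_n=\frac{x_n}{|x_n|},\quad\omega_n=\eta_n\,g_n(x_n).
\end{equation*}
The definitions give
\begin{equation}\label{scale}
\omega_n=\frac{y(\zeta_n)}{|\kappa a\zeta_n|^{1/(\kappa-1)}},\qquad\frac{z_n}{\eta_n}=\frac{\kappa\,b_n}{\kappa-1}\,\frac{|y(\zeta_n)|}{|\omega_n|}.
\end{equation}
Thus $\omega_n$ is bounded. Since $|\zeta y|\ge(\kappa-2)/\kappa$ by \eqref{y}, we also have $|\eta_n|^\kappa=|\eta_n/x_n|=O(|\omega_n|/b_n)$. We may assume $\omega_n\to\omega$ and $Z_n\to Z$. The case $\omega=0$ corresponds to $\zeta_n\to\infty$, so no prior bound on the roots is needed.

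\emph{Step 2: rescaling.} For fixed $j\ge0$ define a rational function $u_{n,j}$ by
\begin{equation}\label{u}
\eta_n\,f_{n-j}(x_n+\eta_ns)=\omega_n\left(1+b_n^{-1/2}u_{n,j}(s)\right).
\end{equation}
Then $|u_{n,0}(0)|=1$. The function $\zeta y(\zeta)$ is holomorphic and nonzero outside $\Pi$, including at infinity. Hence, for bounded $s$,
\begin{equation*}
\eta_n\,g_{n-j}(x_n+\eta_ns)=\omega_n\left(1+O(b_n^{-1})\right).
\end{equation*}
The definition of $\rho_{n-j}$ now gives $|u_{n,j}(s)|\le1+o(1)$ for bounded $s$ in the half-plane
\begin{equation*}
\re\frac s\nu\ge-d_{n,j},\qquad d_{n,j}=\frac{z_n}{\eta_n}\left(1-\frac{z_{n-j}\,\rho_{n-j}}{z_n\,\rho_n}\right)\re\frac{\zeta_n}\nu .
\end{equation*}
Here $d_{n,0}=0$. For $j\ge1$, formulae \eqref{ybound}, \eqref{record} and \eqref{scale} give
\begin{equation}\label{d}
d_{n,j}\ge\frac{\kappa-2}{\kappa\,|\omega_n|}\,\bigl(b_n-b_{n-j}+o(1)\bigr)>0 .
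\end{equation}

\emph{Step 3: the limit is linear.} Substitute \eqref{u} into \eqref{K} and multiply by $\eta_n^\kappa$. Subtract the identity $a\omega_n^\kappa=Z_n\omega_n-\eta_n^\kappa b_n$, which is \eqref{g}, and divide by $\omega_nb_n^{-1/2}$. By Theorem \ref{T:lin} the result is
\begin{equation*}
\left(\omega_n^{\kappa-1}\sigma(\partial_s/\omega_n)-Z_n\right)u_{n,j}=O(b_n^{-1/2}).
\end{equation*}
The right side stands for a polynomial of bounded degree in $s$, $u_{n,j}$ and its derivatives of order below $\kappa-1$, with coefficients $O(b_n^{-1/2})$. The sign of $\beta_{n-j}$ does not affect the left side, because $\sigma$ is even.

By Step 2 and Cauchy's estimates, the initial data of $u_{n,j}$ at $s=\nu$ are bounded. By a diagonal argument we may assume that they converge for every $j$. Continuous dependence on data and coefficients shows that $u_{n,j}$ converges, locally uniformly in $\mathbb C$, to a solution $u_j$ of
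\begin{equation}\label{lin}
\omega^{\kappa-1}\sigma(\partial_s/\omega)\,u_j=Z\,u_j .
\end{equation}
For $\omega=0$ the operator on the left is $\partial_s^{\kappa-1}$. Passing to the limit in \eqref{chain} gives
\begin{equation}\label{linchain}
(\partial_s+q\,\omega)\,u_j=-(\partial_s-q\,\omega)\,u_{j+1},
\end{equation}
with $q$ alternating between $1$ and $2$ as $j$ increases.

Each $u_j$ is an exponential polynomial with $|u_j|\le1$ for $\re(s/\nu)\ge0$. Boundedness on the boundary line forces $u_j$ to be a sum of terms $Ce^{-\lambda s}$ with constant $C$ and real $\lambda\nu$. Taking mean values along a parallel line shows that each term separately has modulus at most $1$ on any such line where $|u_j|\le1$. In particular $\lambda\nu\ge0$.

\emph{Step 4: the contradiction.} Since $|u_0(0)|=1$, some term $C_0e^{-\lambda s}$ of $u_0$ is nonzero. Let $C_j$ be the coefficient of the same exponential in $u_j$.

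Suppose $\omega=0$. Then $\lambda\ne0$ by \eqref{lin}, and $C_2=C_0$ by \eqref{linchain}. But \eqref{d} shows that $u_2$ is bounded in the whole plane. This is impossible.

Suppose $\omega\ne0$. We may assume $\zeta_n\to\zeta\notin\Pi$. Put $y=y(\zeta)$ and $\Lambda=\lambda/\omega$. Equations \eqref{lin}, \eqref{g} and \eqref{E} give $E(\Lambda)=y^{-\kappa}$, so $\Lambda\ne0$. Now $\lambda\nu>0$, and $\omega/y>0$ by \eqref{scale}. Therefore $\Lambda=re^{i\theta}$ with $r>0$ and $\theta=-\arg(\nu y)$, and
\begin{equation}\label{mode}
|\theta|\le\pi/\kappa,\qquad e^{-i\kappa\theta}E(\Lambda)=-|y|^{-\kappa}<-1 .
\end{equation}
By \eqref{d}, $|u_{2l}|\le1$ on the line $\re(s/\nu)=-3l(\kappa-2)/(\kappa|\omega|)$. Computing $C_{2l}$ from \eqref{linchain}, we obtain
\begin{equation*}
|C_0|\left(\left|\frac{(\Lambda-1)(\Lambda-2)}{(\Lambda+1)(\Lambda+2)}\right|e^{3r(\kappa-2)/\kappa}\right)^{l}\le1,\qquad l=1,2,\dots
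\end{equation*}
By \eqref{mode} and Theorem \ref{T:ineq}, the quantity in the large brackets exceeds $1$. This contradiction proves that $\rho_n\to\rho_*$.

\emph{Step 5: the rational solutions.} As $\rho_*>1$ was arbitrary, $\delta_n\to0$ uniformly outside each $\rho\Pi$ with $\rho>1$. In the variable $\zeta$, each derivative in \eqref{K} carries a factor $O(b_n^{-1})$. By Cauchy's estimates, $y(1+\delta_n)$ satisfies \eqref{y} up to $O(b_n^{-1})$ on the boundary of $\rho\Pi$. The root $y$ is simple, so $\delta_n=O(b_n^{-1})$ there. The maximum principle gives \eqref{asym}.

\emph{Step 6: the roots.} The polynomial $P_n$ is $U_{\beta_n}$ or $V_{\beta_n}$. By \eqref{UV}, each of its roots is a pole of $w_n$. So for large $n$ all roots of $P_n(z_n\zeta)$ lie in $\rho\Pi$.

Put $\Phi_n(\zeta)=b_n^{-2}\,\partial_\zeta\ln P_n(z_n\zeta)$. By \eqref{UV} and \eqref{asym},
\begin{equation*}
\Phi_n'(\zeta)\to-\frac{\kappa^2}{3(\kappa-1)^2}\,y(\zeta)^2,\qquad\zeta\notin\Pi .
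\end{equation*}
Suppose that a disc centred at $\zeta=1$ is free of roots for infinitely many $n$. Since $\deg P_n=O(b_n^2)$, the corresponding $\Phi_n$ are locally bounded in this disc. By Montel's theorem $y^2$ extends holomorphically to it. However, \eqref{y} gives
\begin{equation*}
y=1-\sqrt{\frac{2(\zeta-1)}{\kappa-1}}+O(\zeta-1),\qquad\zeta\downarrow1 .
\end{equation*}
Hence some root of $P_n(z_n\zeta)$ tends to $1$. By \eqref{origin} the roots are invariant under rotation by $2\pi/\kappa$, so the same holds at every vertex. The convex hulls therefore converge to $\Pi$.
\end{proof}

For the three members plotted in \cite{Ku} the constants are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$N$&$\kappa$&$a$&$c$&asymptotic position of the real vertex\\ \hline
$1$&$5$&$1$&$9$&$5\,(3n/8)^{4/5}$\\
$2$&$7$&$-4/3$&$27$&$-7\,(4/3)^{1/7}(n/4)^{6/7}$\\
$3$&$11$&$-8/3$&$-243$&$-11\,(8/3)^{1/11}(3n/20)^{10/11}$\\ \hline
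\end{tabular}
\end{center}

\section{Multiplicities of the roots for the first member of hierarchy \eqref{K}}

For $N=1$ equation \eqref{K} is \cite{Ho,KD}
\begin{equation}\label{first}
w_{zzzz}+5w_zw_{zz}-5w^2w_{zz}-5ww_z^2+w^5=zw+\beta .
\end{equation}
Its simple poles can have residues $1$, $-2$, $-3$ and $4$, and all four occur in rational solutions at the origin. Local analysis alone therefore does not determine the multiplicities. We use a $3$-adic argument. The idea of first proving that an exceptional point is unramified comes from the study of torsion points on curves \cite{Co}. The final congruence is a case of Dwork's lemma \cite{Kob}.

\begin{theorem}\label{T:simple}
Let $N=1$. Every nonzero pole of the solutions \eqref{wQR} has residue $1$ or $-2$. The nonzero roots of $Q_{2m+1}$ and $R_{2m}$ are simple, and those of $Q_{2m}$ and $R_{2m+1}$ have multiplicity two. Consecutive polynomials of either sequence have no common nonzero root.
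\end{theorem}

\begin{proof}
\emph{Step 1: reduction.} By \eqref{UV}, at a point where $w$ has residue $\varrho$ the orders of $U_\beta$ and $V_\beta$ are $\varrho(\varrho+2)/3$ and $\varrho(\varrho-1)/3$. For $\varrho=1,-2,-3,4$ these pairs are
\begin{equation*}
(1,0),\qquad(0,2),\qquad(1,4),\qquad(8,4).
\end{equation*}
If $\varrho=-3$, then \eqref{rec2} shows that $U_\beta U_{-1-\beta}$ has order at least $4$. So $U_{-1-\beta}$ has order $8$. It is thus enough to prove that no $U_\beta$ has a nonzero root of order $8$.

Suppose there is such a root $x$. Rescale $z$ so that $t=1/5$, which replaces $c$ by $1$ in \eqref{origin}. Since $3\nmid C_d$, the number $x$ is a unit in a finite Galois extension $\mathbb F$ of $\mathbb Q_3$. Let $\mathcal O$ be its ring of integers.

\emph{Step 2: a space of Laurent polynomials.} Put $\xi=xk+k^5/5$ and $\vartheta=k\,\partial_k$. For a triple $e$ let $S(e)=\{e_i+3j:\,j\ge0\}$. Let $\mathcal H$ be the space of formal series in $k$ over $\mathbb F$ with exponents in $S(\beta-1,0,1-\beta)$. Define
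\begin{equation*}
W=\{p\in\mathbb F[k,k^{-1}]:\ p\,e^{-\xi}\in\mathcal H\}.
\end{equation*}
This space is stable under multiplication by $k^3$ and under $\nabla=\vartheta-k^5-xk$. The set of degrees of its elements is therefore stable under adding $3$ and $5$. In particular it has the form $S(e)$.

Take a large integer $l$ and put $B=B(l+\beta-1,\,l,\,l+1-\beta)$. The space $W$ contains all $k^j$ with $j>l$. Modulo these monomials it has the basis
\begin{equation*}
\sum_{i\ge0}h_j^{(i)}(x)\,k^{l-i},\qquad j\in B .
\end{equation*}
Counting degrees gives $e_1+e_2+e_3=0$. The degrees not exceeding $l$ are the numbers $l-i$, where $i$ runs over the vanishing orders at $x$ of the linear combinations of $h_j$, $j\in B$. The order of their Wronskian is $\sum i-\binom{|B|}2$. By \eqref{deg} this is
\begin{equation}\label{order}
\tfrac1{18}\left(d_1^2+d_2^2+d_3^2\right)-\tfrac13,\qquad d_i=e_{i+1}-e_i,
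\end{equation}
where the $e_i$ are ordered cyclically so that $d_i\equiv5\pmod3$. Stability under adding $5$ means that $d_i\le5$, and $\sum d_i=0$. So \eqref{order} is at most $8$, with equality only for the degree set
\begin{equation*}
S_*=S(-5,0,5)=\{-5,-2,0,1,3,4,5,\dots\}.
\end{equation*}
Hence $W$ has degree set $S_*$.

Reduce the elements of $W$ with coefficients in $\mathcal O$ modulo the maximal ideal. The resulting space has the same two stability properties and the same number of degrees up to $l$. Reduction preserves the dimensions of subspaces and can only lower degrees, so it cannot decrease \eqref{order}. The reduced space thus has degree set $S_*$ as well.

Consequently, for each $j\in S_*$ the space $W$ contains a monic element of degree $j$ with coefficients in $\mathcal O$. Let $p$ be the unique monic element of degree $-5$.

\emph{Step 3: the coefficients of $p$ are unramified.} Let $\iota$ belong to the inertia group of $\mathbb F$ and put $s=x-\iota(x)$, so that $|s|<1$. Then $\iota(p)\,e^{sk}e^{-\xi}\in\mathcal H$. The Artin--Hasse series
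\begin{equation*}
A(u)=\exp\left(u+u^3/3+u^9/9+\cdots\right)
\end{equation*}
has coefficients in $\mathbb Z_3$ \cite{Kob}, and $A(sk)e^{-sk}$ is a power series in $k^3$. Hence $\iota(p)A(sk)$, truncated above degree $l$, belongs to $W$.

Its coefficient at $k^{-4}$ lies in $s+s^2\mathcal O$, and all higher coefficients lie in $s^2\mathcal O$. Working downwards, remove its coefficients at the degrees in $S_*\setminus\{-5\}$ by subtracting monic integral elements of $W$. All multipliers lie in $s^2\mathcal O$. The remainder belongs to $W$, so its degree is at most $-5$. Its coefficient at $k^{-4}$ is therefore zero, and it still lies in $s+s^2\mathcal O$. This forces $s=0$.

Thus $x$, and with it $p$, is fixed by the inertia group. The coefficients of $p$ lie in a discrete valuation ring $\mathcal O_0$ with maximal ideal $3\mathcal O_0$.

\emph{Step 4: a congruence.} Put $\psi=p\,e^{-\xi}$ and $\epsilon=e^{2\pi i/3}$, and consider
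\begin{equation*}
\det\left((\vartheta^j\psi)(\epsilon^ik)\right)_{i,j=0}^2=\det\left((\nabla^jp)(\epsilon^ik)\right)_{i,j=0}^2 .
\end{equation*}
Split $\psi$ into three parts according to the exponent modulo $3$. Their orders at $k=0$ are at least $\beta-1$, $0$ and $1-\beta$, so the left side has no negative powers of $k$. The right side is a Laurent polynomial of degree at most $-5+0+5=0$. The determinant is therefore constant.

Expand at infinity $\ln(k^5p)=\sum_{j\ge1}c_jk^{-j}/j$. Then
\begin{equation*}
\chi=\frac{\nabla p}{p}=-k^5-xk-5-\sum_{j\ge1}c_jk^{-j},\qquad\frac{\nabla^2p}p=\chi^2+\vartheta\chi .
\end{equation*}
Let $\chi_i$ be the part of $\chi$ with exponents congruent to $i$ modulo $3$. The determinant is a nonzero constant times $p(k)\,p(\epsilon k)\,p(\epsilon^2k)\,\Delta$, where
\begin{equation*}\begin{aligned}
\Delta&=\chi_1^3-\chi_2^3+\chi_1\vartheta\chi_2-\chi_2\vartheta\chi_1\\
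&=k^{15}\left(1+3c_1k^{-6}+(3c_4+4x)k^{-9}+O(k^{-12})\right).
\end{aligned}\end{equation*}
Taking logarithms, we get $\sum_jc_{3j}k^{-3j}/j=-\ln(k^{-15}\Delta)$. In particular,
\begin{equation}\label{c9}
c_3=0,\qquad c_9=-9c_4-12x .
\end{equation}

Now write $k^5p=\prod_{j\ge1}(1-r_jk^{-j})^{-1}$ with $r_j\in\mathcal O_0$. Then all $c_j$ lie in $\mathcal O_0$, and
\begin{equation*}
c_3=r_1^3+3r_3,\qquad c_9=r_1^9+3r_3^3+9r_9 .
\end{equation*}
Since $3$ is prime in $\mathcal O_0$, the equation $c_3=0$ gives $3\mid r_1$ and then $9\mid r_3$. Hence $9\mid c_9$, and \eqref{c9} gives $3\mid x$. This contradicts the fact that $x$ is a unit.
\end{proof}

Together with \eqref{origin}, this gives the multiplicity of every root when $N=1$.

\section{Conclusion}

The recurrences of \cite{Ku} have been solved in closed form, and the polygons observed there have been shown to be the limiting convex hulls of the roots. This holds for every member of the $K_2$ hierarchy, with the explicit scale \eqref{main}. Outside these polygons the rational solutions are described by the algebraic function \eqref{y}. For the first member all multiplicities have been determined.

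Two questions are not settled here. Theorem \ref{T:main} concerns the convex hull: it does not assert that the roots fill the polygon, and it does not describe their distribution inside. Theorem \ref{T:simple} is proved only for $N=1$.

\appendix

\section{An inequality for the linearized hierarchy}

\begin{theorem}\label{T:ineq}
Let $\Lambda=re^{i\theta}$ with $r>0$ and $|\theta|\le\pi/\kappa$. If $e^{-i\kappa\theta}E(\Lambda)$ is real and less than $-1$, then
\begin{equation*}
T(\Lambda)\equiv\left|\frac{(\Lambda+1)(\Lambda+2)}{(\Lambda-1)(\Lambda-2)}\right|<e^{3r(\kappa-2)/\kappa}.
\end{equation*}
\end{theorem}

\begin{proof}
We may take $\theta\ge0$. Put $s=\Lambda^2$. For $r>2$ we have $T(\Lambda)\le T(r)$, and $T(r)$ is decreasing.

\emph{The cases $\kappa=5,7$.} By \eqref{sigma},
\begin{equation*}
E=(1-s)(1-s/4)\quad(\kappa=5),\qquad E=(1-s)(1-s/2)(1-s/4)\quad(\kappa=7).
\end{equation*}
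Let $\theta=0$. For $\kappa=5$ we have $E\ge-9/16$, so the hypothesis fails. For $\kappa=7$ we have $E>-1$ when $r\le13/6$, so $r>13/6$.

Let $\theta>0$. The triangle with vertices $0$, $1$, $s/j$ has angles $2\theta$, $\alpha_j=-\arg(1-s/j)$ and $\gamma_j=\pi-2\theta-\alpha_j$. By hypothesis $\kappa\theta+\sum\alpha_j$ is an odd multiple of $\pi$. If it equals $\pi$, then every $\gamma_j>2\theta$. This gives $|1-s/j|<1$ for all factors, contrary to $|E|>1$.

Since $\alpha_j<\pi-2\theta$, the only other possibility is $\kappa=7$ and the value $3\pi$. Then $\sum\gamma_j=\theta$, and
\begin{equation*}
\frac{r^2}4=\frac{\sin(2\theta+\gamma_4)}{\sin\gamma_4}>2\cos\theta>1.8 .
\end{equation*}
So in all remaining cases $\kappa=7$ and $r>13/6$. Hence
\begin{equation*}
T(\Lambda)<T(13/6)=475/7<e^{65/14}<e^{15r/7}.
\end{equation*}

\emph{The case $\kappa\ge11$.} Now $\theta<2/7$, and it suffices to prove $T<e^{27r/11}$. For $r\ge2.1$ this follows from $T(2.1)<116<e^5$. Let $r<2.1$, and put
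\begin{equation*}
\alpha=\kappa/3,\qquad X(\Lambda)=\cos3\phi=(1-s)\sqrt{1-s/4}.
\end{equation*}
We first show that $r>1.11$ and $|X|>1$.

Identity \eqref{tel} is equivalent to $(\Lambda EX^{-\alpha})_\Lambda=X^{-\alpha}$. Thus for $r<1$
\begin{equation*}
E(\Lambda)=\int_0^1\left(\frac{X(\Lambda)}{X(t\Lambda)}\right)^\alpha dt .
\end{equation*}
If $r\le0.9$, then $|s|<\cos2\theta$, so $|X(t\Lambda)|$ decreases in $t$ and $|E|\le1$. Therefore $r>0.9$.

Choose $u=e^{\pm i\phi}$ with $|u|\ge1$. The full series $\sum_{j\ge0}\binom\alpha ju^{\kappa-6j}$ has modulus $|2X|^\alpha$. It differs from $\sum_{j\le[\kappa/6]}\binom\alpha j(u^{\kappa-6j}-u^{6j-\kappa})$ by one negative power of $u$ for each $j$. Hence \eqref{sigma} gives
\begin{equation}\label{binom}
|\Lambda\sigma|\le|2X|^\alpha+\sum_{j\ge0}\left|\binom\alpha j\right|\le|2X|^\alpha+2^\alpha+1 .
\end{equation}
For the last step, the coefficients with $j>[\alpha]$ alternate in sign and have a positive sum, while their moduli add up to $\binom{\alpha-1}{[\alpha]}<1$.

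On the other hand, $|E|>1$ implies $|\sigma|>(\kappa-2)|a|$. The number $(\kappa-2)|a|\,2^{-\alpha}$ exceeds $1.88$ for $\kappa=11$ and $\kappa=13$, where $|a|=8/3$ and $35/9$. It increases under $\kappa\mapsto\kappa+6$, because $|a|$ is then multiplied by
\begin{equation*}
\frac{\alpha(\alpha+1)}{([\kappa/6]+1)(\alpha-[\kappa/6])}\ge\frac{4\kappa}{\kappa+3}.
\end{equation*}
So \eqref{binom} yields
\begin{equation}\label{X}
|X|^\alpha>1.88\,r-1.08 .
\end{equation}
If $0.9<r\le1.11$, the right side exceeds $0.6$. But then
\begin{equation*}
|X|^2\le|1-s|^2=(1-r^2)^2+4r^2\sin^2\theta<0.5,
\end{equation*}
a contradiction. Thus $r>1.11$, and \eqref{X} gives $|X|>1$.

The function $|re^{i\theta}-1|$ is convex in $r$. Checking $r=1$ and $r=2.1$ shows that $|\Lambda-1|\le0.8\,(r-0.6)$ between these values. Consequently
\begin{equation*}
T<T\,|X|^2=\tfrac14|\Lambda+1|^3|\Lambda+2|^2|\Lambda-1|\le\tfrac15(r+1)^3(r+2)^2(r-0.6).
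\end{equation*}
The right side is logarithmically concave. At $r=1.8$ its value is below $77$, and its logarithmic derivative lies between $2.43$ and $27/11$. Hence, for $r\ge1$,
\begin{equation*}
T<77\,e^{0.02}\,e^{27(r-1.8)/11}<e^{27r/11},
\end{equation*}
because $77e^{0.02}<79<e^{4.4}$ and $27\cdot1.8/11>4.4$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ku} N.A. Kudryashov, Special polynomials associated with the $K_2$ hierarchy, arXiv:nlin/0701013.

\bibitem{KD} N.A. Kudryashov, M.V. Demina, Special polynomials associated with the fourth order analogue to the Painlev\'e equations, arXiv:nlin/0605034.

\bibitem{BM} R.J. Buckingham, P.D. Miller, Large-degree asymptotics of rational Painlev\'e-II functions. I, arXiv:1310.2276.

\bibitem{BB} M. Bertola, T. Bothner, Zeros of large degree Vorob'ev--Yablonski polynomials via a Hankel determinant identity, Int. Math. Res. Not. (2015), doi:10.1093/imrn/rnu239.

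\bibitem{BBB} F. Balogh, M. Bertola, T. Bothner, Hankel determinant approach to generalized Vorob'ev--Yablonski polynomials and their roots, arXiv:1504.00440.

\bibitem{FOU} S. Fukutani, K. Okamoto, H. Umemura, Special polynomials and the Hirota bilinear relations of the second and the fourth Painlev\'e equations, Nagoya Math. J. 159 (2000) 179--200.

\bibitem{CM} P.A. Clarkson, E.L. Mansfield, The second Painlev\'e equation, its hierarchy and associated special polynomials, Nonlinearity 16 (2003) R1--R26.

\bibitem{WZ} C. Wu, G. Zhang, Zeros of the generalized Wronskian--Hermite polynomials, arXiv:2607.29027.

\bibitem{FG} A.P. Fordy, J. Gibbons, Factorization of operators I. Miura transformations, J. Math. Phys. 21 (1980) 2508--2510.

\bibitem{FO} B. Fuchssteiner, W. Oevel, The bi-Hamiltonian structure of some nonlinear fifth- and seventh-order differential equations and recursion formulas for their symmetries and conserved covariants, J. Math. Phys. 23 (1982) 358--363.

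\bibitem{SW} J.A. Sanders, J.P. Wang, On the integrability of homogeneous scalar evolution equations, J. Differential Equations 147 (1998) 410--434.

\bibitem{KO} K. Kajiwara, Y. Ohta, Determinant structure of the rational solutions for the Painlev\'e II equation, J. Math. Phys. 37 (1996) 4693--4704.

\bibitem{NY} M. Noumi, Y. Yamada, Symmetries in the fourth Painlev\'e equation and Okamoto polynomials, Nagoya Math. J. 153 (1999) 53--86.

\bibitem{KL} V. Kac, J. van de Leur, Polynomial tau-functions of the $n$-th Sawada--Kotera hierarchy, arXiv:2312.00602.

\bibitem{LY} I. Loutsenko, O. Yermolayeva, Equilibrium of charges and differential equations solved by polynomials II, arXiv:2410.01494.

\bibitem{Mac} I.G. Macdonald, Symmetric Functions and Hall Polynomials, 2nd ed., Oxford University Press, 1995.

\bibitem{BDS} N. Bonneux, C. Dunning, M. Stevens, Coefficients of Wronskian Hermite polynomials, arXiv:1909.03874.

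\bibitem{GS} B. Gidas, J. Spruck, A priori bounds for positive solutions of nonlinear elliptic equations, Comm. Partial Differential Equations 6 (1981) 883--901.

\bibitem{Ze} M. Zerner, Domaines d'holomorphie des fonctions v\'erifiant une \'equation aux d\'eriv\'ees partielles, C. R. Acad. Sci. Paris 272 (1971) 1646--1648.

\bibitem{Ho} A.N.W. Hone, Non-autonomous H\'enon--Heiles systems, Physica D 118 (1998) 1--16.

\bibitem{Co} R.F. Coleman, Ramified torsion points on curves, Duke Math. J. 54 (1987) 615--640.

\bibitem{Kob} N. Koblitz, $p$-adic Numbers, $p$-adic Analysis, and Zeta-Functions, 2nd ed., Springer, 1984.

\end{thebibliography}

\end{document}
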